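# Conformal Invariance and Logarithmic Interface Width for Rotor-Router Competitive Erosion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In competitive erosion, blue and red particles are released in turn from two sources, and each captures the first site of the opposite color that it meets. We study the deterministic version, in which the particles perform rotor-router walks. We prove that the colors separate along a level set of the voltage between the sources, for every initial coloring and every initial rotor state. In a planar Jordan domain with two point sources on the boundary, the limiting interface is a hyperbolic geodesic. On a torus of side $n$ in dimension $d\ge2$, the interface forms within $O(n^d\log n)$ rounds. From then on its root-mean-square width is $O(\log n)$, and every wrongly colored site lies within distance $O((n^d\log^2n)^{1/(d+2)})$ of it.

## 1. Introduction

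In rotor-router walk, each vertex sends its successive visitors to its neighbors in a fixed cyclic order. Levine and Peres [LP09] proved that such walkers, started at the origin of $\mathbb Z^d$ and stopped at the first vacant site, fill a Euclidean ball for every initial rotor state. For a ball of radius $\rho$ their error was $O(\log\rho)$ on the inside and $O(\rho^{1-1/d}\log\rho)$ on the outside. They later made the outer error logarithmic as well [LP17]. In that model a site is never vacated, and the order of the moves is irrelevant. This paper treats a model of Laplacian growth that has neither property.

Let $G=(V,E)$ be a finite connected graph with two distinct *sources* $b$ and $r$. Color $k$ sites blue and the rest red, where $0<k<|V|$. Each site carries two rotors, one for each color. A *round* has two steps.

1. A blue particle starts at $b$ and walks using the blue rotors until it is at a red site. That site becomes blue.
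2. A red particle starts at $r$ and walks using the red rotors until it is at a blue site. That site becomes red.

We call this *rotor-router competitive erosion*. Write $p_t$ and $q_t$ for the sites captured in round $t$ by the blue and the red particle, and $B_t$ for the blue set after round $t$. The set $B_0$, the cyclic orders and the initial rotors are arbitrary throughout.

Competitive erosion was introduced by Propp, who conjectured that in the plane the colors separate along a conformally invariant curve. For particles performing random walks, Ganguly, Levine, Peres and Propp [GLPP] proved that an interface forms on the cylinder. Ganguly and Peres [GP] proved conformal invariance in smooth domains, with each source spread over a small disc. Both results locate the interface on the macroscopic scale under the stationary distribution. Their proofs estimate the expected effect of one round, which has no counterpart for a deterministic walk.

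Let $Lf(x)=\sum_{x'\sim x}(f(x)-f(x'))$, and let $g$ be the *voltage*, defined by $Lg=\delta_b-\delta_r$. Let $B^*$ be a set of $k$ sites with the largest values of $g$. Fix the additive constant so that $g\ge0$ on $B^*$ and $g\le0$ elsewhere. A site is *misplaced* if it is red and in $B^*$, or blue and outside $B^*$. Put
$$D_t=\sum_{x\in B_t\triangle B^*}|g(x)|.$$

**Theorem 1.1.** *If $\mathcal R$ is the largest effective resistance between two vertices of $G$, then*
$$\limsup_{T\to\infty}\frac1T\sum_{t<T}D_t\le5\sqrt{|E|\mathcal R}.$$

This inequality yields the deterministic form of Propp's conjecture, with point sources and with no smoothness assumption. Let $\Omega$ be a Jordan domain whose boundary has area zero, let $b\ne r$ be boundary points, and let $0<\alpha<1$. Let $\varphi$ map $\Omega$ conformally onto the upper half-plane, with $\varphi(r)=0$ and $\varphi(b)=\infty$. Scale $\varphi$ so that $\Omega_\alpha=\{|\varphi|>1\}$ has a fraction $\alpha$ of the area of $\Omega$. The curve $\{|\varphi|=1\}$ is a hyperbolic geodesic.

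Take simple closed paths in $\frac1n\mathbb Z^2$ that converge uniformly, as parametrized curves, to $\partial\Omega$. Let $G_n=(V_n,E_n)$ be the part of the lattice on or inside the $n$th path. Choose sources on that path converging to $b$ and $r$, and let $k=\lfloor\alpha|V_n|\rfloor$.

**Theorem 1.2.** *For rotor-router competitive erosion on $G_n$,*
$$\lim_{n\to\infty}\ \limsup_{T\to\infty}\ \frac1T\sum_{t<T}\frac{|B_t\,\triangle\,(V_n\cap\Omega_\alpha)|}{n^2}=0.$$

Our main result describes the interface on a much finer scale. Fix $d\ge2$ and distinct points $\mathbf b,\mathbf r\in(\mathbb R/\mathbb Z)^d$. Take $G=(\mathbb Z/n\mathbb Z)^d$, with $b=\lfloor n\mathbf b\rfloor$, $r=\lfloor n\mathbf r\rfloor$ and $k=\lfloor\alpha n^d\rfloor$. Let $\gamma$ be the solution of $-\Delta\gamma=\delta_{\mathbf b}-\delta_{\mathbf r}$ for which $\{\gamma>0\}$ has volume $\alpha$. Call $\alpha$ *regular* if $\nabla\gamma\ne0$ on $\{\gamma=0\}$. All but finitely many $\alpha$ are regular, since $\gamma$ is real analytic away from its poles and has no critical points near them.

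The *depth* $y(x)\ge1$ of a site is its graph distance to whichever of $B^*$ and $V\setminus B^*$ does not contain it.

**Theorem 1.3.** *Let $\alpha$ be regular. There is a constant $C$, depending only on $d,\mathbf b,\mathbf r,\alpha$, such that for all large $n$ and every $s\ge Cn^d\log n$:*

*(i)* $\displaystyle\ \frac1{n^d}\sum_{t=s+1}^{s+n^d}\big(y(p_t)^2+y(q_t)^2\big)\le C\log^2n$;

*(ii)* $\displaystyle\ \frac1{n^d}\sum_{t=s}^{s+n^d-1}|B_t\triangle B^*|\le Cn^{d-1}\log n$;

*(iii) every $x\in B_s\triangle B^*$ has $y(x)\le C(n^d\log^2n)^{1/(d+2)}$.*

In the plane the bound in (iii) is $C\sqrt{n\log n}$. We expect a logarithmic bound to hold for every site, but we prove one only in the averaged forms (i) and (ii).

The proofs use several earlier ideas. The comparison between net flow and the gradient of the odometer, and the use of $\ell^1$ bounds on gradients of Green's functions, come from [LP09]. Weighting sites by voltage comes from [GLPP, GP]. Correcting a weight by a term that depends on the rotors is due to Holroyd and Propp [HP]. Our Lyapunov function is such a correction of an $H^{-1}$ norm, a classical tool for nonlinear diffusion [B]. The main new step is to show that the rotor error in a round is, on average, linear in the depth of the captured sites, while the dissipation is quadratic in that depth.

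Section 2 derives the basic identity and Theorem 1.1. Section 3 proves Theorem 1.2, and Section 4 proves Theorem 1.3.

## 2. Basic Identity

Write $\langle f,f'\rangle=\sum_xf(x)f'(x)$, and let $\|\nabla f\|_p$ be the $\ell^p$ norm of the differences of $f$ over undirected edges. If $f$ has sum zero, let $L^{-1}f$ be the solution of $Lu=f$ with sum zero, and put
$$\|f\|_*=\langle f,L^{-1}f\rangle^{1/2}=\sup\{\langle f,u\rangle:\|\nabla u\|_2\le1\}.$$
For an antisymmetric function $R$ on directed edges, let $\operatorname{div}R(x)=\sum_{x'\sim x}R(x,x')$.

For an interval $I$ of rounds, the *blue odometer* $U_I(x)$ is the number of exits from $x$ by blue particles during $I$, divided by $\deg x$. Let $\mu_I=\sum_{t\in I}\delta_{p_t}$. Define $U'_I$ and $\mu'_I$ in the same way for red.

**Lemma 2.1** (compare [LP09, Lemma 5.1]). *We have*
$$\mu_I=|I|\delta_b-LU_I-\operatorname{div}R_I,\qquad \mu'_I=|I|\delta_r-LU'_I-\operatorname{div}R'_I,\tag{1}$$
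*where $|R_I|,|R'_I|\le2$. The function $R_I$ vanishes on edges with no endpoint in the support of $U_I$, and likewise for $R'_I$ and $U'_I$.*

*Proof.* Let $N(x,x')$ count the blue steps from $x$ to $x'$ during $I$. Then $N(x,x')-U_I(x)$ has absolute value at most $1$, and it vanishes if $U_I(x)=0$. Put
$$R_I(x,x')=\big(N(x,x')-U_I(x)\big)-\big(N(x',x)-U_I(x')\big).$$
The net blue outflow equals both $|I|\delta_b-\mu_I$ and $LU_I+\operatorname{div}R_I$. The red case is the same. ∎

Define
$$\sigma_t=1_{B_t}-1_{B^*},\qquad \xi_t=\operatorname{div}\big(R_{(0,t]}-R'_{(0,t]}\big),\qquad e_t=L^{-1}\xi_t.$$
Then
$$|\langle\xi_t,f\rangle|\le4\|\nabla f\|_1,\qquad \|\xi_t\|_*\le4\sqrt{|E|}.\tag{2}$$
Write $u_t,u'_t$ for the odometers of round $t$ alone, and let $a_t=\sigma_t-\sigma_{t-1}=\delta_{p_t}-\delta_{q_t}$. By (1),
$$a_t+\xi_t-\xi_{t-1}=L(g-u_t+u'_t).\tag{3}$$
Finally, define the *traffic on the wrong side* and the *corrected energy* by
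$$\Theta_t=\sum_{x\notin B^*}u_t(x)+\sum_{x\in B^*}u'_t(x),\qquad F_t=\tfrac12\|\sigma_t\|_*^2+\langle\sigma_t,e_t\rangle .$$

**Lemma 2.2.** *For every $t\ge1$,*
$$F_t-F_{t-1}+D_{t-1}+\Theta_t=\tfrac12\|a_t\|_*^2+\langle a_t,e_t\rangle.\tag{4}$$

*Proof.* Expanding the definition gives
$$F_t-F_{t-1}=\langle\sigma_{t-1},L^{-1}(a_t+\xi_t-\xi_{t-1})\rangle+\tfrac12\|a_t\|_*^2+\langle a_t,e_t\rangle.$$
By (3), the first term on the right is $\langle\sigma_{t-1},g-u_t+u'_t\rangle$. The normalization of $g$ gives $\langle\sigma_{t-1},g\rangle=-D_{t-1}$. In round $t$ the blue particle exits only sites of $B_{t-1}$, and the red particle exits only sites outside $B_{t-1}$. Hence $\langle\sigma_{t-1},u_t-u'_t\rangle=\Theta_t$. ∎

*Proof of Theorem 1.1.* The quantity $\|a_t\|_*^2$ is the effective resistance between $p_t$ and $q_t$, so it is at most $\mathcal R$. Also $\mathcal R\le|E|$. By (2), the right side of (4) is at most $5\sqrt{|E|\mathcal R}$, and $F_t\ge-8|E|$. Sum (4) over $t\le T$ and divide by $T$. ∎

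For Theorem 1.3 we need a better bound on $\langle a_t,e_t\rangle$. Fix a nonempty set $\Sigma\subset V$.

- For $z\notin\Sigma$, let $f_z$ vanish on $\Sigma$ and satisfy $Lf_z=\delta_z$ off $\Sigma$.
- For $z\in\Sigma$, let $f_z$ equal $\delta_z$ on $\Sigma$ and be harmonic off $\Sigma$.

Put $A(z)=\|\nabla f_z\|_1$. Let $Pf$ be the harmonic extension of $f|_\Sigma$. The map $P$ is an orthogonal projection for the form $\langle f,Lf'\rangle$. Define
$$\widetilde F_t=F_t+\tfrac12\|\nabla Pe_t\|_2^2 .$$
Since $\|\nabla Pe_t\|_2\le\|\xi_t\|_*$, the bound (2) gives
$$\tfrac14\|\sigma_t\|_*^2-16|E|\le\widetilde F_t\le\|\sigma_t\|_*^2+16|E|.\tag{5}$$

**Lemma 2.3.** *For every $t\ge1$,*
$$\widetilde F_t-\widetilde F_{t-1}+D_{t-1}+\Theta_t\le\tfrac12\mathcal R+4A(p_t)+4A(q_t)+4\sum_{z\in\Sigma}A(z)\big(|g(z)|+u_t(z)+u'_t(z)\big).$$

*Proof.* The function $e_t-Pe_t$ vanishes on $\Sigma$, and at $z\notin\Sigma$ it equals $\langle f_z,\xi_t\rangle$. By (2),
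$$\langle a_t,e_t-Pe_t\rangle\le4A(p_t)+4A(q_t).$$
By (3),
$$\langle a_t,Pe_t\rangle=\langle g-u_t+u'_t,LPe_t\rangle-\langle\xi_t-\xi_{t-1},Pe_t\rangle.$$
The function $LPe_t$ is supported on $\Sigma$. At $z\in\Sigma$ it equals $\langle P\delta_z,Le_t\rangle=\langle f_z,\xi_t\rangle$, which has absolute value at most $4A(z)$. Finally,
$$\langle\xi_t-\xi_{t-1},Pe_t\rangle=\langle L(Pe_t-Pe_{t-1}),Pe_t\rangle\ge\tfrac12\|\nabla Pe_t\|_2^2-\tfrac12\|\nabla Pe_{t-1}\|_2^2.$$
Substitute these bounds into (4). ∎

## 3. Planar Domains

*Proof of Theorem 1.2.* We first identify the limit of the voltage $g_n$. The two sources cut the boundary of $G_n$ into two arcs. The discrete harmonic conjugate of $g_n$ is a function on faces. It is harmonic on the inner faces and, because the total current is one, it equals $0$ outside one arc and $1$ outside the other. It is therefore a discrete harmonic measure.

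Under Carathéodory convergence of simply connected domains with marked arcs, discrete harmonic measure and its difference quotients converge locally uniformly to their continuous counterparts [CS, Section 3]. Here the limit is $\frac1\pi\arg\varphi$. Summing the discrete Cauchy–Riemann equations gives constants $c_n$ such that
$$g_n-c_n\to\tfrac1\pi\log|\varphi|\qquad\text{locally uniformly in }\Omega.$$

Since $\partial\Omega$ has area zero, for each $\epsilon>0$ there is a compact connected subset of $\Omega$ that contains all but $\epsilon n^2$ vertices of $G_n$, for large $n$. The area of $\{\log|\varphi|>c\}$ is continuous and strictly decreasing in $c$. Our normalization of $g_n$ therefore forces $c_n\to0$. It follows that
$$|B^*\triangle(V_n\cap\Omega_\alpha)|=o(n^2),\qquad \lim_{\eta\to0}\limsup_{n\to\infty}\,n^{-2}\,\#\{x:|g_n(x)|\le\eta\}=0.\tag{6}$$

A shortest path from any vertex to the compact set has at most $\epsilon n^2$ edges, and two vertices of that set are at graph distance $O_\epsilon(n)$. So $\mathcal R\le\operatorname{diam}G_n=o(n^2)$. By Theorem 1.1, the long-time average of $D_t$ is $o(n^2)$. Now use (6) and the inequality
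$$|B_t\triangle B^*|\le\#\{x:|g_n(x)|\le\eta\}+D_t/\eta .\qquad∎$$

## 4. The Torus

In this section $n$ is large, and $c,C$ denote positive constants depending only on $d,\mathbf b,\mathbf r,\alpha$.

We use the Poincaré, Harnack, Caccioppoli and mean value inequalities on lattice balls and cubes. We also use two standard facts about the Green's function of the torus. Its gradient at distance $\rho$ from the pole is $O((1+\rho)^{1-d})$. After rescaling, it converges with its differences to the continuum Green's function away from the pole. See [LL] for background.

### 4.1. Green's Function Estimate

Let $Y=n^{d-1}g$. Away from the sources, $Y(x)/n$ converges uniformly to $\gamma(x/n)$, and the differences of $Y$ converge to the partial derivatives of $\gamma$. The additive constants match for the same reason as in Section 3.

Since $\alpha$ is regular, there are constants $\eta,K>0$ with the following properties. Call $\{|Y|\le4\eta n\}$ the *band*. It contains neither source. At each of its sites, $Y$ has slope at least $c$ in some coordinate direction, on both sides of the site. Moreover, $Y$ changes by at most $K$ along any edge that meets the band or joins $B^*$ to its complement. Consequently
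$$c\,y\le1+\min(|Y|,n)\le C\,y.\tag{7}$$
Since $Y$ is harmonic on the band, for a site $x$ of the band and a $C^{1,1}$ function $\Phi$ we have
$$-L(\Phi\circ Y)(x)=\sum_{x'\sim x}\Big[\Phi(Y(x'))-\Phi(Y(x))-\Phi'(Y(x))\big(Y(x')-Y(x)\big)\Big].\tag{8}$$

Cover the band by boundedly many cubes, in each of which $Y$ is monotone with slope at least $c$ in one coordinate direction. Sites outside the band have depth at least $cn$. This gives a partition $V=V_1\cup\dots\cup V_d$ such that, for all $h\ge1$,
$$\text{each line in direction }i\text{ contains at most }Ch\text{ sites of }V_i\text{ with }y\le h.\tag{9}$$

Take $\Sigma=\{|Y|\le K\}$. It contains both ends of every edge leaving $B^*$. By the isoperimetric inequality and (9), we have $cn^{d-1}\le|\Sigma|\le Cn^{d-1}$. In particular $\sum_\Sigma|g|\le C$.

Let $M_t=\sum_x|\sigma_t(x)|\,y(x)$.

**Lemma 4.1.** *We have*
$$M_t\le Cn^{d-1}(D_t+1),\qquad \|\sigma_t\|_1^2\le Cn^{d-1}M_t,\qquad \|\sigma_t\|_*^2\le CnM_t .$$

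*Proof.* The first bound follows from (7) and (9), by treating the sites with $|Y|\le1$ separately.

For a line $\ell$ in direction $i$, let $m_\ell$ be the number of misplaced sites in $\ell\cap V_i$. By (9), the depths of these sites sum to at least $cm_\ell^2$. Thus $\sum_\ell m_\ell^2\le CM_t$, and the Cauchy–Schwarz inequality gives the second bound.

If $f$ has sum zero, then by the Poincaré inequality,
$$\sum_\ell\max_\ell f^2\le C\big(n^{-1}\|f\|_2^2+n\|\nabla f\|_2^2\big)\le Cn\|\nabla f\|_2^2 .$$
Since $|\langle\sigma_t,f\rangle|\le\sum_\ell m_\ell\max_\ell|f|$, the third bound follows. ∎

The next lemma plays the role of [LP09, Lemma 5.6].

**Lemma 4.2.** *For every site $z$, we have $A(z)\le C\,y(z)\log n$.*

*Proof.* For $z\in\Sigma$ we have $f_z=\delta_z+\sum_{z'\sim z,\,z'\notin\Sigma}f_{z'}$. So we may assume $z\notin\Sigma$. Then $2d\,f_z(x)$ is the expected number of visits to $x$ by simple random walk from $z$, killed on $\Sigma$. We claim that
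$$\sum_{x:\,y(x)\le\rho}f_z(x)\le C\rho\,y(z)\qquad\text{for all }\rho\ge1.\tag{10}$$

For $4K\le a\le\eta n$, let $\Phi(h)=2ah-h^2$ on $[0,a]$ and $\Phi(h)=a^2$ for $h\geq a$. Put $\phi=\Phi(|Y|)$. Off $\Sigma$, the function $Y$ has the same sign at a site and at its neighbors. So (8) shows that, off $\Sigma$, we have $L\phi\ge0$ everywhere and $L\phi\ge c$ where $|Y|\le a/2$. Hence
$$c\sum_{|Y|\le a/2}f_z\le\langle f_z,L\phi\rangle\le\phi(z)\le Ca\,y(z).$$
This proves (10) for $\rho\le cn$.

Now take $a=\eta n$. By optional stopping applied to $\phi$, the walk reaches $\{|Y|>a/2\}$ before $\Sigma$ with probability at most $Cy(z)/n$. From any site, the expected time to hit $\Sigma$ is $O(n^2)$, because the lazy walk mixes in time $O(n^2)$ and both sides of the interface have volume at least $cn^d$. Thus $\sum_xf_z(x)\le Cn\,y(z)$, which proves (10) for the remaining $\rho$.

The function $f_z$ is nonnegative, and it is subharmonic away from $z$. Let $Q$ be a cube of side $c\rho$ whose double $2Q$ avoids $z$. The Caccioppoli and mean value inequalities give
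$$\sum_Q|\nabla f_z|\le C\rho^{-1}\sum_{2Q}f_z .$$
For $\rho\ge Cy(z)$, cover the annulus $\{\rho\le|x-z|<2\rho\}$ by boundedly many such cubes. Their doubles contain only sites of depth $O(\rho)$. By (10), the annulus contributes at most $Cy(z)$ to $A(z)$. There are $O(\log n)$ dyadic annuli.

Finally, $Lf_z=\delta_z-\omega$ for a probability measure $\omega$ on $\Sigma$. By the gradient bound for the Green's function of the torus, the ball of radius $Cy(z)$ about $z$ contributes $O(y(z))$. ∎

### 4.2. Mean-Square Estimate

Call a capture an *invasion* if it makes the captured site misplaced. Fix an interval $I=(s,s+T]$. For $i=1,2$, let $J_i(I)$ be the sum of $y^i$ over the invasions during $I$, counted with multiplicity. Let $\Theta_I=\sum_{t\in I}\Theta_t$.

At each site, invasions alternate with the other captures. Together with the Cauchy–Schwarz inequality, this gives
$$\sum_{t\in I}\big(y(p_t)^i+y(q_t)^i\big)\le2J_i+\sum_x|\sigma_s(x)|\,y(x)^i,\qquad J_1\le\sqrt{2TJ_2}.\tag{11}$$

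**Lemma 4.3.** *We have*
$$J_2\le C(\Theta_I+M_s+T),\tag{12}$$
$$\sum_\Sigma(U_I+U'_I)\le C\big(J_1+T+n^d+\Theta_I/n\big).\tag{13}$$

*Proof.* We treat the blue contributions; the red ones are symmetric. If $\phi(b)=0$, then by (1),
$$\langle\phi,\mu_I\rangle=-\langle L\phi,U_I\rangle-\langle\phi,\operatorname{div}R_I\rangle.\tag{14}$$
We apply this twice with $\phi=\Phi\circ Y$, where $\Phi$ is nonincreasing, $C^{1,1}$, and constant on $(-\infty,-2\eta n]$.

First let $\Phi=0$ on $[-K,\infty)$ and $\Phi(h)=(h+K)^2$ on $[-\eta n,-K]$, with $|\Phi''|\le C$. Then $\nabla\phi$ vanishes on all edges meeting $B^*$. Off $B^*$, we have by (7) and (8)
$$|L\phi|\le C,\qquad|\nabla\phi|\le Cy,\qquad y^2\le C(1+\phi).$$
A site outside $B^*$ with $U_I>0$ was either misplaced at time $s$ or invaded during $I$. By the support statement in Lemma 2.1, the last term of (14) is therefore $O(M_s+J_1)$. Adding the two colors gives
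$$J_2\le C(T+\Theta_I+M_s+J_1).$$
Since $J_1\le\sqrt{2TJ_2}$, this implies (12).

Next let $\Phi=0$ on $[2K,\infty)$ and $\Phi''=1$ on $[-2K,2K]$. Let $\Phi$ be linear on $[-\eta n,-2K]$, with $|\Phi''|\le C/n$ further left. Then $\phi\le C$ on $B^*$ and $\phi\le Cy$ elsewhere. Also $\|\nabla\phi\|_1\le Cn^d$, and by (8),
$$-L\phi\ge c\,1_\Sigma-\frac Cn\,1_{V\setminus B^*}.$$
Substituting these bounds into (14) gives (13). ∎

**Proposition 4.4.** *If $I=(s,s+T]$ and $T\ge n^d$, then*
$$\widetilde F_{s+T}+c\Big(\sum_{t=s}^{s+T-1}D_t+\Theta_I+J_2(I)\Big)\le\widetilde F_s+CT\log^2n.\tag{15}$$

*Proof.* On the torus, $\mathcal R\le C\log n$. Sum Lemma 2.3 over $I$, and use Lemma 4.2, (11) and (13). This gives
$$\widetilde F_{s+T}-\widetilde F_s+\sum_{t=s}^{s+T-1}D_t+\Theta_I\le C\log n\,\big(J_1+M_s+T+\Theta_I/n\big).$$
For large $n$, the contribution of $\Theta_I/n$ is at most $\Theta_I/4$. By (12), another quarter of $\Theta_I$ is at least $cJ_2-C(M_s+T)$. By (11),
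$$CJ_1\log n\le\tfrac c2J_2+C'T\log^2n .$$
Therefore, for some constant $C_1$,
$$\widetilde F_{s+T}-\widetilde F_s+\sum_{t=s}^{s+T-1}D_t+\tfrac12\Theta_I+\tfrac c2J_2\le C_1M_s\log n+CT\log^2n.\tag{16}$$

It remains to absorb $M_s$. One round changes $M_t$ by at most $Cn$. Let $m=\lceil\lambda n^{d-1}\log n\rceil$, where $\lambda$ is a large constant. Then $m\le T$, and Lemma 4.1 gives
$$M_s\le\frac1m\sum_{t=s}^{s+m-1}M_t+Cnm\le\frac{C}{\lambda\log n}\sum_{t=s}^{s+T-1}D_t+C\lambda n^d\log n .$$
Choose $\lambda$ so that the first term, multiplied by $C_1\log n$, is at most $\frac12\sum D_t$. Then (16) gives (15). ∎

*Proof of Theorem 1.3, parts (i) and (ii).* Put $N=n^d$. By (5) and Lemma 4.1,
$$\widetilde F_t\le CN(D_t+1),\qquad\widetilde F_t\le Cn^{d+2}\qquad\text{for all }t.$$
For $s\le t<s+N$, apply (15) to the interval $(t,s+2N]$. This gives $\widetilde F_{s+2N}\le CN(D_t+\log^2n)$. Average over $t$, and then apply (15) to $(s,s+2N]$:
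$$\widetilde F_{s+2N}\le C\sum_{t=s}^{s+N-1}D_t+CN\log^2n\le C_2\big(\widetilde F_s-\widetilde F_{s+2N}\big)+CN\log^2n .$$
Thus
$$\widetilde F_{s+2N}\le\frac{C_2}{C_2+1}\widetilde F_s+CN\log^2n .$$
Iterating, we find $t_0\le CN\log n$ such that $\widetilde F_s\le CN\log^2n$ for all $s\ge t_0$. Now (5) and (15) give, for $s\ge t_0$ and $I=(s,s+N]$,
$$\|\sigma_s\|_*^2+\sum_{t=s}^{s+N-1}D_t+\Theta_I+J_2(I)\le CN\log^2n.\tag{17}$$

Part (ii) follows, since $\|\sigma_t\|_1\le Cn^{d-1}\sqrt{D_t+1}$ by Lemma 4.1.

For part (i), let $s\ge t_0+N$. By (17) there is $s'\in[s-N,s)$ with $D_{s'}\le C\log^2n$. Then
$$\sum_x|\sigma_{s'}(x)|\,y(x)^2\le CnM_{s'}\le CN\log^2n .$$
Apply (11) with $i=2$ to $(s',s'+2N]$, and use (17) on each half of this interval. ∎

### 4.3. Pointwise Estimate

We show that one deep misplaced site forces many deep invasions. The first lemma is a deterministic relative of the estimates that exclude thin tentacles in internal DLA [JLS]. Write $\mathcal B_\rho$ for the lattice ball of Euclidean radius $\rho$ about a fixed site.

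**Lemma 4.5.** *Let $\rho$ be sufficiently large in terms of $d$. Suppose $U\ge0$ and $\mu\ge0$ satisfy $-LU=\mu+\operatorname{div}R$ in $\mathcal B_{4\rho}$. Suppose also that $|R|\le2$, and that $R$ vanishes on edges with no endpoint in the support of $U$. If $S=\{x\in\mathcal B_{4\rho}:U(x)>0\}$, then*
$$\mu(\mathcal B_\rho)\le C|S|\big(\rho^{-d}\mu(\mathcal B_{4\rho})+\rho^{-1}\big).$$

*Proof.* The bound is trivial if $|S|\ge\frac12|\mathcal B_{2\rho}|$, so assume otherwise. Let $\mathcal G$ be the inverse of $L$ on $\mathcal B_{3\rho}$ with zero boundary values. Write
$$U=h-\mathcal G\mu-w,\qquad w=\mathcal G\operatorname{div}R .$$
The function $h$ is harmonic in $\mathcal B_{3\rho}$ and has the boundary values of $U$, so $h\ge0$.

We have $\|\mathcal G\mu\|_1\le C\rho^2\mu(\mathcal B_{4\rho})$. Testing the equation for $w$ against $w$ gives $\|\nabla w\|_2\le C\sqrt{|S|}$, and hence $\|w\|_2\le C\rho\sqrt{|S|}$.

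On $\mathcal B_{2\rho}\setminus S$ we have $h=\mathcal G\mu+w$. Averaging over this set and applying Harnack's inequality gives
$$\max_{\mathcal B_{2\rho}}h\le C\big(\rho^{2-d}\mu(\mathcal B_{4\rho})+\rho\big).$$
Since $U\le(h+|w|)1_S$ on $\mathcal B_{2\rho}$, it follows that
$$\sum_{\mathcal B_{2\rho}}U\le C|S|\big(\rho^{2-d}\mu(\mathcal B_{4\rho})+\rho\big).$$
Finally, test the equation for $U$ against a smooth cutoff that equals $1$ on $\mathcal B_\rho$ and is supported in $\mathcal B_{3\rho/2}$:
$$\mu(\mathcal B_\rho)\le C\rho^{-2}\sum_{\mathcal B_{2\rho}}U+C|S|/\rho.\qquad∎$$

For the rest of the section put
$$H=(n^d\log^2n)^{1/(d+2)},\qquad T=\lfloor n^d/\log n\rfloor .$$

**Lemma 4.6.** *If $s\ge t_0$, then every $z\in B^*$ with $y(z)\ge H$ is blue at some moment during $I=(s,s+T]$.*

*Proof.* Let $\psi_t=L^{-1}\sigma_t$. Summing (3) over $I$ gives a constant $\kappa$ such that
$$U_I-U'_I=Tg-(\psi_{s+T}-\psi_s)-(e_{s+T}-e_s)+\kappa.\tag{18}$$
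By (2) and the gradient bound for the Green's function, $\|e_t\|_\infty\le Cn$.

To bound $\psi_t$, let $\mathsf P=1-L/4d$ be the lazy random walk operator, and let $m=\lceil H^2\log^4n\rceil\le n^2$. Since $|L\psi_t|\le1$, we have $|\psi_t-\mathsf P^m\psi_t|\le m$. For $t\ge t_0$, the heat kernel bound, the Poincaré inequality and (17) give
$$\|\mathsf P^m\psi_t\|_\infty\le Cm^{-d/4}\|\psi_t\|_2\le Cm^{-d/4}\,n\,H^{1+d/2}\le CnH/\log^2n .$$
Hence $\|\psi_t\|_\infty\le CnH/\log^2n$.

By (11), (13) and (17), we have $\sum_\Sigma(U_I+U'_I)\le Cn^d\log n$. So $|U_I-U'_I|\le Cn\log n$ at some site of $\Sigma$. Evaluating (18) there gives $|\kappa|\le CnH/\log^2n$.

At $z$ we have $Tg(z)\ge cnH/\log n$ by (7). This exceeds the sum of the other terms on the right of (18), so $U_I(z)>0$. A blue particle exits only blue sites. ∎

*Proof of Theorem 1.3, part (iii).* Let $s\ge t_0+n^d$, and let $\Lambda\ge2$ be a constant. By symmetry, it suffices to rule out a site $x\in B^*\setminus B_s$ with $y(x)\ge\Lambda H$, for $\Lambda$ large.

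Center the balls at $x$. Put $\rho_j=4^j\rho_0$, where $\rho_0$ is a large constant, and let $m$ be the largest integer with $\rho_m\le\Lambda H/(2\sqrt d)$. Then $mT\le n^d$. Every site of $\mathcal B_{\rho_m}$ lies in $B^*$ and has depth at least $\Lambda H/2$. In particular, this ball does not contain the red source. For $1\le j\le m$ let
$$I_j=(s-jT,s],\qquad\theta_j=\rho_j^{-d}\,\mu'_{I_j}(\mathcal B_{\rho_j}).$$

By Lemma 4.6, the site $x$ was blue at some moment during $I_1$. It is red at time $s$, so $\theta_1\ge\rho_1^{-d}$.

Now let $j<m$, and suppose $z\in\mathcal B_{\rho_m}$ has $U'_{I_j}(z)>0$. Then $z$ was red at some moment during $I_j$. By Lemma 4.6, it was blue at some moment during $I_{j+1}\setminus I_j$. Hence $\mu'_{I_{j+1}}(z)\ge1$. We may therefore apply Lemma 4.5 to the red identity in (1) for $I_j$, with $\rho=\rho_j$ and $|S|\le\mu'_{I_{j+1}}(\mathcal B_{\rho_{j+1}})$. This gives
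$$\theta_j\le C_3\,\theta_{j+1}\big(\theta_{j+1}+\rho_j^{-1}\big),$$
where $C_3$ depends only on $d$.

Take $\rho_0\ge2C_3$, and let $\epsilon=\min(1/(2C_3),\rho_1^{-d})$. Then $\theta_{j+1}<\epsilon$ implies $\theta_j<\epsilon$. Since $\theta_1\ge\epsilon$, we conclude that $\theta_m\ge\epsilon$.

So during $I_m$ there were at least $\epsilon\rho_m^d$ invasions of depth at least $\Lambda H/2$. Thus
$$J_2(I_m)\ge c(\Lambda H)^{d+2}=c\,\Lambda^{d+2}n^d\log^2n,$$
with $c$ independent of $\Lambda$. For large $\Lambda$ this contradicts (17). ∎

## 5. Concluding Remarks

The rotors entered only through Lemma 2.1. With different constants, all three theorems therefore hold for any stacks of instructions with bounded discrepancy.

The main question left open is whether the bound in Theorem 1.3(iii) can be made logarithmic. The loss occurs because (17) controls invasions over the whole interface, while the last step needs that control only near one point. A version of (17) localized in space and time would be the natural tool.

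We also do not know whether the logarithm in Theorem 1.3(i) is needed for some initial rotors, or whether the results persist when the two colors share one rotor at each site.
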